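\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bB}{\mathbf{B}}

\title[An elementary proof of Sobolev improving]{An elementary proof of Sobolev improving for averages over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beltran, Guo, Hickman and Seeger that averaging over a non-degenerate curve in $\R^4$ is bounded from $L^p$ to $L^p_{1/p}$ for $6<p<\infty$. The argument is the same in every dimension, so it also recovers the range $2n-2<p<\infty$ obtained in $\R^n$ by Ko, Lee and Oh, and it requires only $n$ continuous derivatives of the curve. No decoupling theorem is used. Its place is taken by an inequality involving three fixed scales, which follows from Plancherel's theorem and Bernstein's inequality.
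\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$. To a curve $\gamma\in C^n([0,1];\R^n)$ and a density $\chi\in C^1([0,1])$ we associate the operator
\[
A_\gamma f(x):=\int_0^1 f(x-\gamma(s))\,\chi(s)\,\ud s .
\]
Any other compact parameter interval can be brought to $[0,1]$ by an affine substitution. The curve is called \textit{non-degenerate} when
\begin{equation}\label{nondeg}
\det\big(\gamma'(s),\dots,\gamma^{(n)}(s)\big)\neq 0\qquad\text{for all $s\in[0,1]$.}
\end{equation}
Our purpose is to prove the following estimate by elementary means.

\begin{theorem}\label{main thm}
Let $\gamma\in C^n([0,1];\R^n)$ be non-degenerate. For every $2n-2<p<\infty$,
\[
\|A_\gamma f\|_{L^p_{1/p}(\R^n)}\lesssim_{p,\gamma,\chi}\|f\|_{L^p(\R^n)} .
\]
\end{theorem}

For $n=4$ the range is $6<p<\infty$, and for smooth curves this is the main result of Beltran, Guo, Hickman and Seeger \cite[Theorem 1.1]{BGHS}. They also showed that the estimate fails for $2\leq p<2n-2$ \cite[Proposition 1.2]{BGHS}.\medskip

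The planar case is classical. For $n=3$, Pramanik and Seeger \cite{PS} deduced the estimate from Wolff's inequality for the light cone \cite{Wolff}, whose sharp form is due to Bourgain and Demeter \cite{BD}. The proof for $n=4$ in \cite{BGHS} decomposes the multiplier according to the distances from two nested cones, and applies conic versions of the Bourgain--Demeter--Guth decoupling theorem \cite{BDG} to the pieces. Ko, Lee and Oh \cite{KLO} then proved the theorem in all dimensions, for curves of class $C^{2n}$. They replaced the explicit decomposition by an induction on the number of derivatives of the phase $s\mapsto\inn{\gamma(s)}{\xi}$ which can vanish together. This simplified the cases $n=3,4$, and their paper is the closest predecessor of this one. It uses the conic decoupling inequalities of \cite{BGHS}, together with an iteration over classes of symbols adapted to short arcs. To our knowledge, all previous proofs for $n\geq3$ depend on the decoupling theory of \cite{Wolff,BD,BDG}. For recent progress on the related local smoothing and maximal problems, which are not treated here, see \cite{GMO,GOS}.

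We keep the induction of \cite{KLO} and carry out the inductive step differently. Consider frequencies of size $\lambda$ at which the $(d+1)$st derivative of the phase is close to $\lambda$, and cut the curve into $M$ arcs. On each arc, the induction hypothesis disposes of the frequencies at which the first $d$ derivatives are not all small. What remains rescales to the same problem at frequency $M^{-d-1}\lambda$, with a gain of $M^{-(p-d-1)}$ in the $p$th power of the norm. So if the arcs can be separated at the cost of a small multiple of $M^{p-d-1}$, then the best constant $\bB$ satisfies $\bB\leq\frac12\bB+O(1)$. This leads to two simplifications.
\begin{itemize}
\item The number of arcs is a constant, so the error terms may depend on it in any way. We need no symbol classes, no decomposition by distance to a cone, and no analysis of the roots of the derivatives of the phase.
\item The separation required is far weaker than sharp decoupling, and several values of $M$ may be used at once. With three values it has a direct proof (Proposition~\ref{three prop}).
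\end{itemize}

Several further ideas are borrowed. Treating a cone as a cylinder at one fixed scale and then rescaling goes back to \cite{PS}; see also \cite{BD} and \cite[\S7]{BGHS}. Proposition~\ref{three prop} uses the broad--narrow dichotomy of Bourgain and Guth \cite{BG} and the classical $L^{2d}$ orthogonality coming from Newton's identities (see \cite{Fefferman} for $d=2$, and \cite{GGPRY}). Going beyond the exponent $2d$ by means of an intermediate scale is in the spirit of the Linnik--Karatsuba approach to Vinogradov's mean value theorem, which was turned into a non-sharp, non-Archimedean decoupling inequality in \cite{CHLMRY}. The final summation over dyadic frequencies is a special case of a theorem of Pramanik, Rogers and Seeger \cite{PRS}, and we include a short proof based on their exceptional sets. Only textbook results are used without proof.

\subsection*{Outline of the paper}
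\begin{itemize}
\item In \S\ref{red sec} we reduce Theorem~\ref{main thm} to a band-limited estimate, prove its base case and state the three-scale inequality.
\item In \S\ref{ind sec} we carry out the inductive step.
\item In \S\ref{three sec} we prove the three-scale inequality.
\item In Appendix~\ref{sum sec} we sum the dyadic frequency bands.
\end{itemize}

\subsection*{Notational conventions}
The constants in $\lesssim$ and $O(\cdot)$ may depend on the dimension, the Lebesgue exponents, and the curve and density of Theorem~\ref{main thm}. Any further dependence is shown by a subscript. We write $\|\cdot\|_p$ for the $L^p$ norm on the whole space, $\hat f(\xi):=\int e^{-i\inn{x}{\xi}}f(x)\,\ud x$, and $m(D)$ for the operator with Fourier multiplier $m$. The Sobolev norm is $\|f\|_{L^p_\alpha}:=\|(1-\Delta)^{\alpha/2}f\|_p$. Functions $f$, $h$ and $F_\theta$ are Schwartz unless stated otherwise.

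\section{Reductions and auxiliary inequalities}\label{red sec}

\subsection{A family of rescaled curves}
We use the standard affine rescaling (compare \cite[\S2]{BGHS}). For $I=[a,a+\delta]\subseteq[0,1]$ with $\delta>0$, let $[\gamma]_I$ be the matrix with columns $\delta^j\gamma^{(j)}(a)$, $1\leq j\leq n$, and put
\[
\gamma_I(t):=[\gamma]_I^{-1}\big(\gamma(a+\delta t)-\gamma(a)\big),\qquad 0\leq t\leq1 .
\]
Then $\gamma_I^{(j)}(0)$ is the $j$th standard basis vector. Let $\fG$ be the family of all rescalings $\gamma_I$ of the curve in Theorem~\ref{main thm}. Since $\gamma_I$ is unchanged when $\gamma$ is replaced by an invertible affine image, $\fG$ is closed under rescaling. We have $\gamma_I^{(n)}(t)=\delta^n[\gamma]_I^{-1}\gamma^{(n)}(a+\delta t)$, and the matrices $\delta^n[\gamma]_I^{-1}$ are bounded by \eqref{nondeg}. Integrating from $t=0$, we find that
\begin{equation}\label{compact}
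\{\gamma^{(j)}:\gamma\in\fG,\ 1\leq j\leq n\}\quad\text{is uniformly bounded and equicontinuous.}
\end{equation}

It is convenient to work with sharp cutoffs. For an interval $E\subseteq[0,1]$ define
\[
A_{\gamma,E}f(x):=\int_E f(x-\gamma(s))\,\ud s .
\]
If $E\subseteq I$, $\tilde E:=\delta^{-1}(E-a)$ and $\tilde f:=f\circ[\gamma]_I$, then
\begin{equation}\label{rescale op}
A_{\gamma,E}f\big(\gamma(a)+[\gamma]_I\,y\big)=\delta\,A_{\gamma_I,\tilde E}\tilde f(y).
\end{equation}
The Fourier support of $\tilde f$ is the image of $\supp\hat f$ under $[\gamma]_I^\top$, and
\begin{equation}\label{rescale freq}
\inn{\gamma_I^{(j)}(t)}{[\gamma]_I^\top\xi}=\delta^j\inn{\gamma^{(j)}(a+\delta t)}{\xi},\qquad 1\leq j\leq n .
\end{equation}

\subsection{Reduction to a band-limited estimate}
The following statement will be proved by induction on $d$.

\begin{theorem}\label{band thm}
Let $1\leq d\leq n-1$, $2d<p<\infty$ and $c>0$. Suppose that $\gamma\in\fG$, $E\subseteq[0,1]$ is an interval, $\lambda>0$ and
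\begin{equation}\label{type d}
|\xi|\leq\lambda,\qquad \max_{1\leq j\leq d+1}|\inn{\gamma^{(j)}(s)}{\xi}|\geq c\lambda\qquad\text{for all $s\in E$, $\xi\in\supp\hat f$.}
\end{equation}
Then $\|A_{\gamma,E}f\|_p\lesssim_c\lambda^{-1/p}\|f\|_p$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main thm}, assuming Theorem~\ref{band thm}]
After an affine change of variables we may assume $\gamma=\gamma_{[0,1]}\in\fG$. Let $k\geq1$ and suppose $\hat f$ is supported where $2^{k-1}\leq|\xi|\leq2^{k+1}$. By \eqref{nondeg}, condition \eqref{type d} holds for every $E$ with $d=n-1$, $\lambda=2^{k+1}$ and some $c>0$ depending only on $\gamma$. Since
\[
A_\gamma f=\chi(0)A_{\gamma,[0,1]}f+\int_0^1\chi'(t)A_{\gamma,[t,1]}f\,\ud t,
\]
we obtain, for every $2n-2<q<\infty$,
\begin{equation}\label{dyadic}
\|A_\gamma f\|_q\lesssim2^{-k/q}\|f\|_q\qquad\text{if $k\geq1$ and $\supp\hat f\subseteq\{2^{k-1}\leq|\xi|\leq2^{k+1}\}$.}
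\end{equation}
Now apply Proposition~\ref{sum prop} with any $2n-2<q<p$.
\end{proof}

In proving Theorem~\ref{band thm} we may choose a small $\delta=\delta(c)\in(0,1)$ and assume that
\begin{equation}\label{localise}
\text{$E$ lies in an interval $I\subseteq[0,1]$ of length $\delta$,}\qquad \mathrm{diam}\,\supp\hat f\leq\delta^{d+1}\lambda .
\end{equation}
Indeed, cutting up $E$ and applying a smooth partition of unity to $\hat f$ produces $O_\delta(1)$ such pieces. They inherit \eqref{type d}, and each piece of $f$ has $L^p$ norm $O(\|f\|_p)$.

\begin{proof}[Proof of Theorem~\ref{band thm} for $d=1$]
Assume \eqref{localise} and fix $\xi_0\in\supp\hat f$. If $\delta$ is small, then \eqref{type d} and \eqref{compact} provide a single $j\in\{1,2\}$ such that $|\inn{\gamma^{(j)}(s)}{\xi}|\geq c\lambda/2$ whenever $s\in E$ and $|\xi-\xi_0|\leq2\delta\lambda$. For such $\xi$,
\[
\Big|\int_Ee^{-i\inn{\gamma(s)}{\xi}}\,\ud s\Big|\lesssim_c\min\{1,\lambda^{-1/j}\}\leq\lambda^{-1/2}.
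\]
For $j=1$ this is one integration by parts. For $j=2$ it is van der Corput's lemma: $|\int_Ee^{i\phi}|\leq8(\inf_E|\phi''|)^{-1/2}$ for real $\phi\in C^2$ \cite[Lemma 4.4]{Titchmarsh}. Let $\psi$ be a standard bump function equal to $1$ on $B(\xi_0,\delta\lambda)$ and supported in $B(\xi_0,2\delta\lambda)$. Then $A_{\gamma,E}\psi(D)$ has norm $O_c(\lambda^{-1/2})$ on $L^2$ and $O(1)$ on $L^\infty$. Since $\psi(D)f=f$, interpolation gives the result.
\end{proof}

\subsection{A three-scale inequality}
Let $\cI(M)$ be the collection of intervals $[(i-1)/M,i/M]$, $1\leq i\leq M$, and let $a_I$ denote the left endpoint of an interval $I$. For given $d$, define a copy $g=(g_1,\dots,g_d)$ of the moment curve in $\R^d$ by
\[
g_j(a):=\frac{(-a)^{d+1-j}}{(d+1-j)!},\qquad1\leq j\leq d .
\]

\begin{proposition}\label{three prop}
Let $2\leq d\leq n$, $2d<p<\infty$ and $\varepsilon>0$. There are positive integers $K<N<R$, each dividing the next, with the following property. Suppose that $\lambda>0$ and that the functions $(F_\theta)_{\theta\in\cI(R)}$ on $\R^n$ satisfy
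\begin{equation}\label{cylinder}
\supp\hat F_\theta\subseteq\big\{\xi:|\lambda^{-1}\xi_j-g_j(a_\theta)|\leq20/R\ \text{ for }1\leq j\leq d\big\}.
\end{equation}
Then $F:=\sum_\theta F_\theta$ and $F_I:=\sum_{\theta\subseteq I}F_\theta$ satisfy
\[
\|F\|_p^p\leq\varepsilon\,(X_K+X_N+X_R),\qquad\text{where}\quad X_M:=M^{p-d-1}\sum_{I\in\cI(M)}\|F_I\|_p^p .
\]
\end{proposition}

The proof is given in \S\ref{three sec}.

\subsection{Two standard facts}
Let $2\leq p<\infty$. First, suppose the multipliers $m_i$ have boundedly overlapping supports and are Fourier transforms of measures of total variation $O(1)$. Interpolation between $p=2$ and $p=\infty$ gives
\begin{equation}\label{overlap}
\sum_i\|m_i(D)f\|_p^p\lesssim\|f\|_p^p .
\end{equation}

Second, in any dimension, let $\cQ(r)$ be the standard tiling by cubes of side $r$. Fix a Schwartz function $w$ such that $|w|\geq1$ on the unit cube centred at $0$ and $\hat w$ is supported in the unit ball. For $Q\in\cQ(r)$ with centre $x_Q$ put $w_Q(x):=w((x-x_Q)/r)$, so that $\sum_Q|w_Q|\lesssim1$. If $\hat h$ is supported in a rectangular box $U$, of any centre and orientation, whose sides all have length at least $1/r$, then
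\begin{equation}\label{Bernstein}
\sum_{Q\in\cQ(r)}\|h\|_{L^\infty(Q)}^p\lesssim|U|\,\|h\|_p^p .
\end{equation}
Indeed, $w_Qh$ has Fourier support in the concentric box $3U$. Bernstein's inequality therefore gives $\|w_Qh\|_\infty^p\lesssim|U|\,\|w_Qh\|_p^p$, and we sum in $Q$.

\section{The proof of Theorem~\ref{band thm}: The inductive step}\label{ind sec}

Throughout this section $2\leq d\leq n-1$ and $2d<p<\infty$, and Theorem~\ref{band thm} is assumed to hold with $d-1$ in place of $d$.

\subsection{Preliminaries}
Given $\gamma\in\fG$, $\lambda>0$ and $\xi\in\R^n$, write
\[
u_j(s)=u_j(s;\xi):=\lambda^{-1}\inn{\gamma^{(j)}(s)}{\xi},\qquad1\leq j\leq n .
\]
Thus $u_j(0)=\lambda^{-1}\xi_j$, and $u_j'=u_{j+1}$ for $j<n$. For $1\leq j\leq d$, Taylor's theorem gives
\begin{equation}\label{Taylor}
u_j(t)=\sum_{i=j}^du_i(s)\frac{(t-s)^{i-j}}{(i-j)!}+u_{d+1}(s')\frac{(t-s)^{d+1-j}}{(d+1-j)!}
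\end{equation}
for some $s'$ between $s$ and $t$. Since $\sum_{m\geq0}1/m!=e$, the next lemma is immediate. We shall use it with $b=2$ and $b=7$; note that $2e<6$ and $7e<20$.

\begin{lemma}\label{Taylor lem}
Let $I\subseteq[0,1]$ be an interval of length $\delta$ on which $|u_{d+1}|\leq b$. If the bounds $|u_j|\leq b\,\delta^{d+1-j}$, $1\leq j\leq d$, all hold at some point of $I$, then $|u_j|\leq eb\,\delta^{d+1-j}$ on $I$ for $1\leq j\leq d$.
\end{lemma}

\subsection{Reduction to a model estimate}
The following regions depend on a parameter $0<\eta\leq1$, which will be chosen in \S\ref{close sec}.

\begin{definition}
For $\gamma\in\fG$, $\lambda>0$ and a closed interval $I\subseteq[0,1]$ of length $\delta>0$, let $\Omega(\gamma,\lambda;I)$ be the set of $\xi\in\R^n$ such that, for all $s\in I$,
\[
|u_{d+1}(s)-1|\leq\eta\qquad\text{and}\qquad|u_j(s)|\leq20\,\delta^{d+1-j}\quad\text{for $1\leq j\leq n$.}
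\]
\end{definition}

Rescaling preserves these regions, with no change in $\eta$: by \eqref{rescale freq},
\begin{equation}\label{invariance}
[\gamma]_I^\top\,\Omega(\gamma,\lambda;I)=\Omega(\gamma_I,\delta^{d+1}\lambda;[0,1]).
\end{equation}

\begin{proposition}\label{model prop}
There is $0<\eta\leq1$, depending only on $d$ and $p$, such that
\[
\|A_{\gamma,E}f\|_p\lesssim\lambda^{-1/p}\|f\|_p
\]
whenever $\gamma\in\fG$, $\lambda>0$, $E\subseteq I\subseteq[0,1]$ are intervals and $\supp\hat f\subseteq\Omega(\gamma,\lambda;I)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{band thm}, assuming Proposition~\ref{model prop}]
Assume \eqref{localise}, with $\delta<c$ small in terms of $c$ and $\eta$. If
\[
\max_{1\leq j\leq d}|\inn{\gamma^{(j)}(s)}{\xi}|\geq\delta^{d+1}\lambda\qquad\text{for all $(s,\xi)\in E\times\supp\hat f$,}
\]
then the induction hypothesis gives the result. Otherwise this inequality fails at some $(s_0,\xi_0)$, and \eqref{type d} forces $\mu:=\inn{\gamma^{(d+1)}(s_0)}{\xi_0}$ to satisfy $|\mu|\geq c\lambda$. Replacing $f$ by $\bar f$ and $\xi_0$ by $-\xi_0$ if necessary, we may assume $\mu\geq c\lambda$.

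Let $\xi\in\supp\hat f$, and form the functions $u_j$ with $\mu$ in place of $\lambda$. By \eqref{compact} they are $O_c(1)$ and have a modulus of continuity depending only on $c$ and $\fG$. Since $|\xi-\xi_0|\leq\delta^{d+1}\lambda$,
\[
|u_{d+1}(s_0)-1|\lesssim_c\delta^{d+1}\qquad\text{and}\qquad|u_j(s_0)|\lesssim_c\delta^{d+1}\quad\text{for $1\leq j\leq d$.}
\]
Hence, for small $\delta$, we have $|u_{d+1}-1|\leq\eta$ on $I$ and $|u_j(s_0)|\leq\delta^d$ for $j\leq d$. Lemma~\ref{Taylor lem} with $b=2$ gives $|u_j|\leq6\delta^{d+1-j}$ on $I$ for $j\leq d$. For $j\geq d+2$ and small $\delta$ we have $|u_j|\leq\delta^{-1}\leq\delta^{d+1-j}$. Thus $\supp\hat f\subseteq\Omega(\gamma,\mu;I)$, and Proposition~\ref{model prop} yields
\[
\|A_{\gamma,E}f\|_p\lesssim\mu^{-1/p}\|f\|_p\lesssim_c\lambda^{-1/p}\|f\|_p.\qedhere
\]
\end{proof}

\subsection{Fourier localisation}
We turn to Proposition~\ref{model prop}. Fix $\beta\in C_c^\infty(\R)$ equal to $1$ on $[-6,6]$ and supported in $[-7,7]$. Given $\gamma\in\fG$, $\lambda>0$ and $I=[a,a+\delta]\subseteq[0,1]$, let $P_I$ be the operator with multiplier
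\[
\prod_{j=1}^d\beta\big(\delta^{j-d-1}u_j(a;\xi)\big).
\]
Each factor has the form $\beta(\inn{v}{\xi})$, and so corresponds to the operator $f\mapsto\int_\R\check\beta(t)f(\,\cdot-tv)\,\ud t$. Consequently $\|P_If\|_p\leq\|\check\beta\|_1^d\,\|f\|_p$.

\begin{lemma}\label{supp lem}
Suppose $\supp\hat f\subseteq\Omega(\gamma,\lambda;[0,1])$ and $I=[a,a+\delta]\subseteq[0,1]$ with $\delta\geq\eta$.
\begin{enumerate}[a)]
\item The Fourier support of $P_If$ lies in $\Omega(\gamma,\lambda;I)$.
\item On the Fourier support of $P_If$ we have $|\lambda^{-1}\xi_j-g_j(a)|\leq20\delta$ for $1\leq j\leq d$.
\item On the Fourier support of $f-P_If$ we have $\max_{1\leq j\leq d}|u_j(s)|\geq\eta^d$ for all $s\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part $\xi\in\Omega(\gamma,\lambda;[0,1])$, so $|u_{d+1}-1|\leq\eta$ and $|u_{d+1}|\leq2$ on $[0,1]$.

a) For $j\leq d$ we have $|u_j(a)|\leq7\delta^{d+1-j}$, and Lemma~\ref{Taylor lem} applies with $b=7$. For $j\geq d+1$ we have $|u_j|\leq20\leq20\delta^{d+1-j}$.

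b) Take $s=a$ and $t=0$ in \eqref{Taylor}. The left-hand side is $\lambda^{-1}\xi_j$ and the last term is $u_{d+1}(s')g_j(a)$. Since $|u_i(a)|\leq7\delta$ for $i\leq d$ and $|u_{d+1}(s')-1|\leq\delta$, we get $|\lambda^{-1}\xi_j-g_j(a)|\leq7e\delta$.

c) Suppose the inequality fails at some $s\in I$. As $\eta^d\leq\delta^{d+1-j}$, Lemma~\ref{Taylor lem} with $b=2$ gives $|u_j(a)|<6\delta^{d+1-j}$ for all $j\leq d$. The multiplier of $P_I$ then equals $1$ near $\xi$, so $\xi$ is not in the Fourier support of $f-P_If$.
\end{proof}

\subsection{Estimates for the pieces}

\begin{lemma}\label{piece lem}
Suppose $\supp\hat f\subseteq\Omega(\gamma,\lambda;[0,1])$, and let $M\leq\eta^{-1}$ be a positive integer.
\begin{enumerate}[a)]
\item There is a constant $C_0$, depending only on $d$ and $p$, such that
\[
\sum_{I\in\cI(M)}\|P_If\|_p^p\leq C_0\|f\|_p^p .
\]
\item For every $I\in\cI(M)$ and every interval $E\subseteq[0,1]$,
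\[
\|A_{\gamma,E\cap I}(f-P_If)\|_p\lesssim_\eta\lambda^{-1/p}\|f\|_p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) Put $m_I(\xi):=\beta\big(M(\lambda^{-1}\xi_d+a_I)/4\big)$. Since $g_d(a)=-a$, Lemma~\ref{supp lem} b) shows that $P_If=P_Im_I(D)f$. The overlap of the supports of the $m_I$ is bounded by an absolute constant, so the claim follows from the uniform boundedness of the $P_I$ and \eqref{overlap}.

b) On $\supp\hat f$ we have $|\xi_j|=\lambda|u_j(0)|\leq20\lambda$ for all $j$. By Lemma~\ref{supp lem} c), the induction hypothesis applies to $f-P_If$ and $E\cap I$, with $20n\lambda$ in place of $\lambda$ and $c=\eta^d/(20n)$.
\end{proof}

\subsection{Closing the argument}\label{close sec}

\begin{proof}[Proof of Proposition~\ref{model prop}]
Let $K,N,R$ be given by Proposition~\ref{three prop} with $\varepsilon:=(6\cdot4^pC_0)^{-1}$, and set $\eta:=1/R$. This is legitimate because $C_0$ does not depend on $\eta$. These four parameters are now fixed in terms of $d$ and $p$, and implicit constants may depend on them.

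For $\Lambda>0$, let $\bB=\bB(\Lambda)$ be the least constant such that
\[
\|A_{\gamma,E}f\|_p^p\leq\bB\,\lambda^{-1}\|f\|_p^p
\]
for all $\gamma\in\fG$, $0<\lambda\leq\Lambda$, intervals $E\subseteq[0,1]$ and $f$ with $\supp\hat f\subseteq\Omega(\gamma,\lambda;[0,1])$. Since $A_{\gamma,E}$ is a contraction, $\bB\leq\Lambda<\infty$. By \eqref{rescale op} and \eqref{invariance}, for $\gamma\in\fG$ and $\lambda\leq\Lambda$ we have
\begin{equation}\label{rescaled B}
\|A_{\gamma,E}h\|_p^p\leq\bB\,|I|^{p-d-1}\lambda^{-1}\|h\|_p^p\qquad\text{if $E\subseteq I$ and $\supp\hat h\subseteq\Omega(\gamma,\lambda;I)$.}
\end{equation}
As $p>d+1$, it suffices to bound $\bB$ independently of $\Lambda$.

Take $\gamma,\lambda,E,f$ as in the definition of $\bB$, normalised so that $\|f\|_p^p=\lambda$. Define
\[
F_\theta:=A_{\gamma,E\cap\theta}P_\theta f,\qquad\theta\in\cI(R).
\]
These functions satisfy \eqref{cylinder} by Lemma~\ref{supp lem} b). Let $F$, $F_I$ and $X_M$ be as in Proposition~\ref{three prop}, and let $M\in\{K,N,R\}$ and $I\in\cI(M)$. Lemma~\ref{piece lem} b) gives $\|F_\theta-A_{\gamma,E\cap\theta}f\|_p\lesssim1$. There are only $R=O(1)$ intervals $\theta$, so summation yields
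\begin{equation}\label{errors}
\|F-A_{\gamma,E}f\|_p\lesssim1\qquad\text{and}\qquad\|F_I-A_{\gamma,E\cap I}f\|_p\lesssim1 .
\end{equation}
Applying Lemma~\ref{piece lem} b) to $I$ itself, we deduce that $\|F_I-A_{\gamma,E\cap I}P_If\|_p\lesssim1$. By Lemma~\ref{supp lem} a) we may use \eqref{rescaled B} with $h=P_If$. Together with Lemma~\ref{piece lem} a), this gives
\[
X_M\leq2^p\,\bB\,\lambda^{-1}\sum_{I\in\cI(M)}\|P_If\|_p^p+O(1)\leq2^pC_0\bB+O(1).
\]
Finally, by \eqref{errors} and Proposition~\ref{three prop},
\[
\|A_{\gamma,E}f\|_p^p\leq2^p\|F\|_p^p+O(1)\leq3\cdot4^pC_0\,\varepsilon\,\bB+O(1)=\tfrac12\bB+O(1).
\]
The $O(1)$ terms are independent of $\gamma,\lambda,E,f$ and $\Lambda$. Taking the supremum gives $\bB\leq\frac12\bB+O(1)$. Since $\bB$ is finite, $\bB\lesssim1$.
\end{proof}

\section{Proof of the three-scale inequality}\label{three sec}

Here we prove Proposition~\ref{three prop}. By dilation we may take $\lambda=1$. We may also take $n=d$: in general, apply that case to the functions $F_\theta(\,\cdot\,,x'')$ on $\R^d$ and integrate over $x''\in\R^{n-d}$. Thus $\hat F_\theta$ is supported within $O(1/R)$ of the point $g(a_\theta)\in\R^d$.

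Let $K\geq3d$, let $N>K$ be a multiple of $K$, and put $R:=N^2$. We shall show that
\begin{equation}\label{three quant}
\|F\|_p^p\leq CK^{-(p-d-1)}X_K+C_KN^{-(d-1)(1-2d/p)}(X_N+X_R),
\end{equation}
where $C$ depends only on $d,p$, and $C_K$ only on $d,p,K$. Both exponents are negative, since $d\geq2$ and $p>2d$. The proposition follows by choosing first $K$ and then $N$ large.

\subsection{Reduction to separated arcs}
Given $x\in\R^d$, choose $I_1,\dots,I_d\in\cI(K)$ in turn, so that $I_i$ maximises $|F_I(x)|$ among the intervals $I\in\cI(K)$ disjoint from $I_1,\dots,I_{i-1}$. At most $3(d-1)$ intervals are excluded at the last step. Every other $I$ satisfies $|F_I(x)|\leq|F_{I_d}(x)|=\min_i|F_{I_i}(x)|$. Hence
\[
|F(x)|\leq3d\max_{I\in\cI(K)}|F_I(x)|+K\max_{I_1,\dots,I_d}\prod_{i=1}^d|F_{I_i}(x)|^{1/d},
\]
where the last maximum is over the $O_K(1)$ tuples from $\cI(K)$ with mutual distances at least $1/K$. We have $\int\max_I|F_I|^p\leq K^{-(p-d-1)}X_K$. For \eqref{three quant} it therefore suffices to fix one such tuple and prove
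\begin{equation}\label{broad}
\|G\|_p^p\lesssim_KX_R^{2d/p}\big(N^{1-d}X_N\big)^{1-2d/p},\qquad\text{where}\quad G:=\prod_{i=1}^d|F_{I_i}|^{1/d}.
\end{equation}
We estimate $G$ in two ways on the cubes $Q\in\cQ(R)$.

\subsection{Orthogonality at the finest scale}
We claim that
\begin{equation}\label{fine}
\sum_{Q\in\cQ(R)}\|G\|_{L^{2d}(Q)}^p\lesssim_KX_R .
\end{equation}
Expand $\prod_iw_QF_{I_i}$ as the sum of the products $\prod_iw_QF_{\theta_i}$ over $\theta_i\subseteq I_i$. Each product has Fourier support in a ball of radius $O(1/R)$ about $\sum_ig(a_{\theta_i})$.

These balls have overlap $O_K(1)$. Indeed, suppose two of them meet, and let $a_i,b_i\in I_i$ be the corresponding left endpoints. Then
\[
\sum_{i=1}^da_i^m=\sum_{i=1}^db_i^m+O(1/R)\qquad\text{for $1\leq m\leq d$.}
\]
By Newton's identities, the elementary symmetric functions are polynomials in these power sums. So the coefficients of $\prod_j(t-a_j)$ and $\prod_j(t-b_j)$ differ by $O(1/R)$. Setting $t=b_i$ gives $\prod_j|b_i-a_j|\lesssim1/R$. The factors with $j\neq i$ are at least $1/K$, so $|b_i-a_i|\lesssim K^{d-1}/R$. Given $(a_i)$, this leaves $O_K(1)$ choices for $(b_i)$.

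Put $S:=(\sum_\theta|F_\theta|^2)^{1/2}$. By Plancherel's theorem,
\[
\int_QG^{2d}\leq\int\prod_{i=1}^d|w_QF_{I_i}|^2\lesssim_K\sum_{\theta_1,\dots,\theta_d}\int\prod_{i=1}^d|w_QF_{\theta_i}|^2\leq\int|w_Q|^{2d}S^{2d}.
\]
The measure $|w_Q|^{2d}\,\ud x$ has mass $O(R^d)$, so H\"older's inequality gives
\[
\|G\|_{L^{2d}(Q)}^p\lesssim_KR^{p/2-d}\int|w_Q|^{2d}S^p .
\]
Summing in $Q$ and using $S^p\leq R^{p/2-1}\sum_\theta|F_\theta|^p$, we obtain \eqref{fine}.

\subsection{Flatness at the intermediate scale}
For $\tau\in\cI(N)$, the arc $g(\tau)$ lies within $O(N^{-2})=O(1/R)$ of a line segment of length $O(1/N)$. Thus $\hat F_\tau$ is supported in a box with one side comparable to $1/N$ and $d-1$ sides comparable to $1/R$, all at least $1/R$. Its volume is $O(N^{1-2d})$. Each $|F_{I_i}|$, and hence $G$, is at most $\sum_{\tau\in\cI(N)}|F_\tau|$. By H\"older's inequality and \eqref{Bernstein},
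\begin{equation}\label{middle}
\sum_{Q\in\cQ(R)}\|G\|_{L^\infty(Q)}^p\leq N^{p-1}\sum_\tau\sum_{Q\in\cQ(R)}\|F_\tau\|_{L^\infty(Q)}^p\lesssim N^{p-2d}\sum_\tau\|F_\tau\|_p^p=N^{1-d}X_N .
\end{equation}

\subsection{Combining the estimates}
By H\"older's inequality in $Q$,
\[
\|G\|_p^p\leq\sum_Q\|G\|_{L^{2d}(Q)}^{2d}\|G\|_{L^\infty(Q)}^{p-2d}\leq\Big(\sum_Q\|G\|_{L^{2d}(Q)}^p\Big)^{2d/p}\Big(\sum_Q\|G\|_{L^\infty(Q)}^p\Big)^{1-2d/p}.
\]
Inserting \eqref{fine} and \eqref{middle} gives \eqref{broad}, and Proposition~\ref{three prop} follows.\qed

\appendix

\section{Summing the dyadic frequency bands}\label{sum sec}

The following statement is a known consequence of \cite{PRS}. We prove it directly.

\begin{proposition}\label{sum prop}
Let $2\leq q<p<\infty$. If \eqref{dyadic} holds for the exponent $q$, then $\|A_\gamma f\|_{L^p_{1/p}}\lesssim\|f\|_p$.
\end{proposition}

\begin{proof}
By density we may assume $\hat f\in C_c^\infty$, so that the sums over $k$ below are finite. Choose smooth functions with $\sum_{k\geq0}\varphi_k^2=1$, where $\varphi_0$ is supported in $\{|\xi|\leq2\}$ and, for $k\geq1$, $\varphi_k=\varphi(2^{-k}\,\cdot\,)$ with $\varphi$ supported in $\{1/2\leq|\xi|\leq2\}$. Set
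\[
T_k:=A_\gamma\varphi_k(D),\qquad f_k:=2^{-k/p}(1-\Delta)^{1/(2p)}\varphi_k(D)f,\qquad H_k:=2^{k/p}T_kf_k,\qquad b_k:=\|f_k\|_p .
\]
Then $(1-\Delta)^{1/(2p)}A_\gamma f=\sum_kH_k$, and $\sum_kb_k^p\lesssim\|f\|_p^p$ by \eqref{overlap}. The operator $T_k$ has norm $O(2^{-k/q})$ on $L^q$, by \eqref{dyadic} (or trivially if $k=0$), and norm $O(1)$ on $L^\infty$. Interpolation gives $\|H_k\|_p\lesssim b_k$.

Let $0\leq j\leq k$, and let $\mathbb{E}_j$ be the operator which replaces a function by its mean on each cube of $\cQ(2^{-j})$. We claim that
\begin{equation}\label{mean}
\big\|\mathbb{E}_j|T_kh|\big\|_\infty\lesssim2^{-(k-j)/q}\|h\|_\infty\qquad\text{for all $h\in L^\infty(\R^n)$.}
\end{equation}
Given $Q\in\cQ(2^{-j})$, let $V$ be the $2^{-j}$-neighbourhood of $Q-\gamma([0,1])$, so that $|V|\lesssim2^j|Q|$. By H\"older's inequality and the $L^q$ bound,
\[
\frac1{|Q|}\int_Q|T_k(h\mathbf{1}_V)|\lesssim|Q|^{-1/q}\,2^{-k/q}\,|V|^{1/q}\|h\|_\infty\lesssim2^{-(k-j)/q}\|h\|_\infty .
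\]
For $x\in Q$ we also have
\[
|T_k(h\mathbf{1}_{\R^n\setminus V})(x)|\lesssim\|h\|_\infty\int_{|y|\geq2^{-j}}|\check\varphi_k(y)|\,\ud y\lesssim2^{-(k-j)}\|h\|_\infty ,
\]
and \eqref{mean} follows.

The sublinear operator $h\mapsto\mathbb{E}_j|T_kh|$ has norm $O(2^{-k/q})$ on $L^q$. Marcinkiewicz interpolation with \eqref{mean} shows that its norm on $L^p$ is $O(2^{-k/p}2^{-\sigma(k-j)})$, where $\sigma:=1/q-1/p>0$. Thus $\|\mathbb{E}_j|H_k|\|_p\lesssim2^{-\sigma(k-j)}b_k$. By H\"older's inequality, and \eqref{Bernstein} with $U=[-2^{j+1},2^{j+1}]^n$,
\begin{equation}\label{off diagonal}
\int|H_j|^{p-1}|H_k|\leq\Big(\sum_{Q\in\cQ(2^{-j})}|Q|\,\|H_j\|_{L^\infty(Q)}^p\Big)^{1-1/p}\big\|\mathbb{E}_j|H_k|\big\|_p\lesssim2^{-\sigma(k-j)}\,b_j^{p-1}b_k .
\end{equation}

For non-negative numbers $t_k$, telescoping gives $(\sum_kt_k)^p\leq p\sum_kt_k(\sum_{j\leq k}t_j)^{p-1}$. We apply this with $t_k=|H_k(x)|$, and then use the triangle inequality in $L^{p-1}(|H_k|\,\ud x)$ and \eqref{off diagonal}:
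\[
\Big\|\sum_kH_k\Big\|_p^p\leq p\sum_k\int\Big(\sum_{j\leq k}|H_j|\Big)^{p-1}|H_k|\lesssim\sum_kb_k\Big(\sum_{j\leq k}2^{-\sigma(k-j)/(p-1)}b_j\Big)^{p-1}.
\]
By the inequalities of H\"older and Young for sequences, the right-hand side is $O(\sum_kb_k^p)=O(\|f\|_p^p)$.
\end{proof}

\end{document}
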